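\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ind}{{\uparrow}}
\newcommand{\res}{{\downarrow}}
\newcommand{\gp}[3]{\mathrm{#1}_{#2}(#3)}

\title[Multiplicity-free subgroups via double cosets]
{Multiplicity-free subgroups of symmetric groups via double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 66$, Turek determined the subgroups of $S_n$ from which some
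character induces to a multiplicity-free character of $S_n$. We give a short
proof of this theorem, with the same bound on $n$. Our main tool is the
symmetry of the invariant bilinear forms on a multiplicity-free module.
Applied to a few explicit double cosets, it removes the need for the
classifications of multiplicity-free products and plethysms of Schur
functions. The proof uses no Littlewood--Richardson or domino tableaux and
requires no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

A character of a finite group is \emph{multiplicity-free} if it is a sum of
distinct irreducible characters. Following Turek \cite{Tur}, we call a
character $\rho$ of $G\leq S_n$ \emph{induced-multiplicity-free} when
$\rho\ind^{S_n}$ is multiplicity-free, and we call $G$ \emph{multiplicity-free}
when it has such a character. The first property passes to constituents of
$\rho$, and the second to overgroups of $G$. The main theorem of \cite{Tur}
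lists the multiplicity-free subgroups for $n\geq 66$. The purpose of this paper
is to give a simpler proof of it.

Subgroups are considered up to conjugacy in $S_n$. We write $\sgn$ for the sign
character of the ambient symmetric group and for its restrictions, and we put
$G^+=G\cap A_n$.

\begin{definition}
Let $\tau$ be the linear character of $S_k\times S_m\wr S_h$ given by the sign
of the permutation induced on the $h$ blocks. Let $\xi$ be the linear character
given by the sign of the component in $S_k$. Set $T_{k,m,h}=\ker(\tau\sgn)$ and
$T_{m,h}=T_{0,m,h}$. For $m=h=2$ set $N_k=\ker(\xi\tau)$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{Tur}}]\label{main}
For $n\geq 66$ the multiplicity-free subgroups of $S_n$ are exactly the
following groups of degree $n$, where $k,l\geq 1$, $m\geq 2$ and $h\geq 3$:
\begin{enumerate}
\item $S_n$, $A_n$;
\item $S_k\times S_l$, $(S_k\times S_l)^+$, $A_k\times S_l$ with $k\neq 2$,
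 and $A_k\times A_l$ with $k,l\neq 2$;
\item $S_k\times S_m\wr S_2$ and, unless $2m-3\leq k\leq 2m$, its subgroups
 $(S_k\times S_m\wr S_2)^+$ and $T_{k,m,2}$;
\item $S_k\times S_2\wr S_h$ and, when $k\geq 2h+2$, its subgroup
 $(S_k\times S_2\wr S_h)^+$;
\item $S_m\wr S_2$, $(S_m\wr S_2)^+$, $T_{m,2}$, $A_m\wr S_2$;
\item $S_2\wr S_h$, $(S_2\wr S_h)^+$;
\item $S_m\wr S_3$, $(S_m\wr S_3)^+$, $T_{m,3}$;
\item $S_k\times L$, $A_k\times L$, $(S_k\times L)^+$, where $L$ is
 $\gp{AGL}15$, $\gp{PGL}25$, $\gp{ASL}32$ or $\gp{P\Gamma L}28$, of degree
 $5$, $6$, $8$ or $9$ respectively;
\item $A_k\times S_2\wr S_2$, $N_k$, $T_{k,2,3}$, $T_{k,2,4}$;
\item $S_1\times A_m\wr S_2$, where $m$ is a square.
\end{enumerate}
\end{theorem}

The proof in \cite{Tur} starts from two classifications: that of
multiplicity-free products of Schur functions by Stembridge \cite{Ste}, and that
of multiplicity-free plethysms by Bessenrodt, Bowman and Paget \cite{BBP}. It
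also uses monotonicity theorems for Littlewood--Richardson and plethysm
coefficients, the domino rule of \cite{CL}, and {\sc Magma} calculations with
$49$ exceptional plethysms and with characters of primitive groups. We use none
of these.

Our starting point is that every invariant bilinear form on a multiplicity-free
$\mathbb CS_n$-module is symmetric. On a module induced from $H$ there are forms
supported on a single double coset $HgH$, so one well-chosen $g$ can exclude
many characters of $H$ at once. Four small matrices provide the permutations $g$
needed for blocks of size at least three. For transitive groups with blocks of
size two we take $g$ to be the antipodal map of a union of polygons, and this is
where the number $66$ arises. The remaining exclusions come mostly from
restriction to smaller symmetric groups and from counting degrees.

Beyond textbook material, we quote the square of a rectangular Schur function,
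three permutation characters of $S_5$, $S_6$ and $S_9$, and Mar\'oti's bound on
the orders of primitive groups. The last of these, which is also used in
\cite{Tur}, depends on the classification of finite simple groups. Turek
additionally determines the irreducible induced-multiplicity-free characters of
most groups on the list. We do not reprove those further results.

\subsection{Background}

The multiplicity-free permutation characters of $S_n$ were found by Wildon
\cite{Wil} and by Godsil and Meagher \cite{GM}, who completed work of Saxl
\cite{Sax}. The bound $66$ already occurs in \cite{Wil}. For a recent related
classification, concerning Gelfand models of Coxeter groups, see \cite{Zha}.

The description of symmetric and alternating forms on an induced module by
double cosets is due to Mackey \cite{Mck}; see \cite{CST} for an exposition.
Lemma~\ref{forms} is a special case. For permutation characters it is the
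criterion by self-paired orbitals recalled in \cite{Wil}. The matrices that we
use are the meet tables of \cite{GM}, and Lim \cite{Lim} has related their
behaviour under transposition to the plethysms $s_\nu\circ s_{(m)}$. The polygons
are the coset types of \cite[VII.2]{Mac}.

Several elementary steps are kept from \cite{Tur}, and are proved again here.
These are the use of overgroups $S_k\times L$, the criterion in
Lemma~\ref{restrict}(iii), the order estimate in Lemma~\ref{order}, the repeated
constituents in Proposition~\ref{wreath}, the hook calculation in
Proposition~\ref{hooks}, and most choices of inducing characters in
\S\ref{small}. The treatment of subgroups of small index in $S_2\wr S_h$ follows
\cite{Sax,Tur}.

\subsection{Outline}

Standard facts are collected in \S\ref{prelim}, and \S\ref{cosets} contains the
double coset arguments. In \S\ref{products} we restrict the possible characters
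of $S_k\times L$. In \S\ref{small} we show that the listed groups are
multiplicity-free and obtain the numerical conditions in (iii), (iv) and (x).
The completeness of the list is proved in \S\ref{proof}.

\section{Preliminaries}\label{prelim}

\subsection{Characters and symmetric functions}

We use the notation of \cite{Mac}. For a character $\rho$ of $G\leq S_n$, let
$[\rho]$ be the Frobenius characteristic of $\rho\ind^{S_n}$. Thus
$[\chi^\lambda]=s_\lambda$, $[\kappa\boxtimes\rho]=[\kappa][\rho]$ and
$[\rho\sgn]=\omega[\rho]$. A symmetric function is \emph{multiplicity-free} if
all its Schur coefficients are $0$ or $1$. Multiplication by $s_{(j)}$ adds a
horizontal strip of size $j$ in all possible ways, and multiplication by
$s_{(1^j)}$ adds a vertical strip.

Let $\partial_j$ be the adjoint of multiplication by $s_{(j)}$, so that
$\partial_j$ removes horizontal strips. On $\mathbb CS_l$-modules it takes the
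space of $S_j$-fixed vectors, regarded as a module for $S_{l-j}$. In particular
$\partial_1$ is restriction, and it is a derivation. If $L\leq S_l$ is
transitive with point stabiliser $L_1\leq S_{l-1}$, then Mackey's formula gives
\begin{equation}\label{stab}
\partial_1[\rho]=[\rho\res_{L_1}].
\end{equation}

We call a multiplicity-free symmetric function \emph{separated} if any two
distinct constituents $s_\mu$ and $s_\nu$ satisfy $|\mu_i-\nu_i|\geq2$ for some
$i$.

\begin{lemma}\label{restrict}
Let $x$ and $y$ be characteristics of characters of $S_l$, where $l\geq 1$.
\begin{enumerate}
\item If $s_\lambda x$ is multiplicity-free, then so is $\partial_jx$ for
 $0\leq j\leq\min(\lambda_1,l)$.
\item The function $s_{(1)}x$ is multiplicity-free if and only if $\partial_1x$
 is.
\item If $x$ is separated, then $s_{(1^k)}x$ is multiplicity-free. If also
 $\omega y$ is separated and $k\geq l+2$, then $s_{(1^k)}x+s_{(k)}y$ is
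 multiplicity-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $x$ and each $\partial_js_\mu$ are multiplicity-free. Suppose that
$s_\gamma$ occurs in $\partial_js_\mu$ and in $\partial_js_\nu$ for distinct
constituents $s_\mu,s_\nu$ of $x$. Put $k=|\lambda|$ and choose a constituent
$s_\delta$ of $\partial_js_\lambda$. The restrictions of
$\chi^\lambda\boxtimes\chi^\mu$ and $\chi^\lambda\boxtimes\chi^\nu$ to
$S_{k-j}\times S_j\times S_j\times S_{l-j}$ both contain
$\chi^\delta\boxtimes1\boxtimes1\boxtimes\chi^\gamma$. Hence the involution
exchanging the two middle $j$-sets contributes a positive term to Mackey's
formula for $\langle s_\lambda s_\mu,s_\lambda s_\nu\rangle$. This contradicts
the hypothesis.

(ii) Two distinct diagrams of size $l$ have a union of size $l+1$ exactly when
they have an intersection of size $l-1$.

(iii) If $\lambda/\mu$ and $\lambda/\nu$ are vertical strips, then
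$|\mu_i-\nu_i|\leq1$ for all $i$. This proves the first claim. A common
constituent of $s_{(1^k)}x$ and $s_{(k)}y$ would have at least $k$ rows and $k$
columns, and so at least $2k-1>k+l$ boxes.
\end{proof}

\subsection{Wreath products}

For $m,h\geq2$ the linear characters of $S_m\wr S_h$ are $1$, $\sgn$, $\tau$ and
$\tau\sgn$, and all its characters are real-valued. An irreducible character is
\emph{elementary} if its restriction to the base group is a multiple of
$\chi^\mu\boxtimes\dots\boxtimes\chi^\mu$ for some $\mu$. Every other irreducible
character is induced from $S_m\wr S_{h_1}\times S_m\wr S_{h_2}$ for some
$h_1,h_2\geq1$ with $h_1+h_2=h$. See \cite[Chapter~4]{JK}.

We need the following classical formulae \cite[I.8, Examples~6 and~9]{Mac}. For
$S_m\wr S_2$ and $\varepsilon\in\{0,1\}$,
\[
Y_\varepsilon:=[\tau^\varepsilon]
 =\sum_{\substack{0\leq i\leq m\\ i\equiv\varepsilon\ (\mathrm{mod}\ 2)}}
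 s_{(2m-i,i)}.
\]
For $S_2\wr S_h$, using Frobenius notation in the second sum,
\[
E_h:=[1]=\sum_{\mu\vdash h}s_{2\mu},\qquad
F_h:=[\tau]=\sum_{\substack{p_1>\dots>p_t>0\\ p_1+\dots+p_t=h}}
 s_{(p_1,\dots,p_t\,|\,p_1-1,\dots,p_t-1)}.
\]
The functions $Y_\varepsilon$ and $E_h$ are separated, and so are
\[
F_2=s_{(3,1)},\qquad F_3=s_{(4,1,1)}+s_{(3,3)},\qquad
F_4=s_{(5,1^3)}+s_{(4,3,1)}.
\]

\subsection{Subgroups and their orders}

The next lemma lists immediate properties of induction.

\begin{lemma}\label{theta}
Let $G\leq H\leq S_n$, let $\sigma$ be an induced-multiplicity-free character of
$G$, and put $\theta=\sigma\ind^H$. Then $\theta$ is induced-multiplicity-free,
$|H:G|$ divides $\theta(1)$, and $\ker\theta\leq G$. Moreover
$\theta\eta=\theta$ for every linear character $\eta$ of $H$ that is trivial on
$G$.\qed
\end{lemma}

In the other direction, if $G=\ker\eta$ has index two in $H$, then every
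character $\rho$ of $H$ satisfies
\begin{equation}\label{two}
[\rho\res_G]=[\rho]+[\rho\eta].
\end{equation}

We call the subgroups $A_l$ and $S_l$ of $S_l$ \emph{giants}.

\begin{theorem}[Mar\'oti {\cite[Corollary~1.4]{Mar}}]\label{maroti}
A primitive group of degree $l$ and order greater than $2^{l-1}$ is a giant or
one of the $24$ groups in Table~\ref{table}.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{rlr}
\toprule
$l$ & Groups and their orders & $b_l\geq$\\
\midrule
5 & $\gp{AGL}15$: 20 & 15\\
6 & $\gp{PSL}25$: 60;\quad $\gp{PGL}25$: 120 & 36\\
7 & $\gp{PSL}32$: 168 & 96\\
8 & $\gp{A\Gamma L}18$, $\gp{PSL}27$: 168;\quad $\gp{PGL}27$: 336;\quad
    $\gp{ASL}32$: 1344 & 265\\
9 & $\gp{AGL}23$: 432;\quad $\gp{PSL}28$: 504;\quad
    $\gp{P\Gamma L}28$: 1512 & 782\\
10 & $S_6$, $M_{10}$, $\gp{PGL}29$: 720;\quad $\gp{P\Gamma L}29$: 1440 & 2374\\
11 & $M_{11}$: 7920 & 7617\\
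12 & $M_{11}$: 7920;\quad $M_{12}$: 95040 & 25221\\
13 & $\gp{PSL}33$: 5616 & $5\cdot10^4$\\
15 & $\gp{PSL}42$: 20160 & $3\cdot10^5$\\
16 & $2^4\rtimes A_7$: 40320;\quad $\gp{AGL}42$: 322560 & $10^6$\\
23 & $M_{23}$: 10200960 & $8\cdot10^8$\\
24 & $M_{24}$: 244823040 & $2\cdot10^9$\\
\bottomrule
\end{tabular}
\medskip
\caption{Mar\'oti's exceptions. The last column is used in
Proposition~\ref{primitive}.}\label{table}
\end{table}

Let $a_n$ be the sum of the irreducible character degrees of $S_n$. It counts
the solutions of $g^2=1$, so $a_n=a_{n-1}+(n-1)a_{n-2}$, and
\[
(a_3,\dots,a_{10})=(4,10,26,76,232,764,2620,9496).
\]
The numbers $c_n=n!/a_n$ are non-decreasing, since $a_n\leq na_{n-1}$, and they
satisfy $n/c_n=1/c_{n-1}+1/c_{n-2}$. Therefore
\begin{equation}\label{growth}
c_n\geq\tfrac n2\,c_{n-2}.
\end{equation}

\begin{lemma}\label{order}
Let $G\leq S_n$ be multiplicity-free, with $n\geq25$. Then
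$|G|>2\lfloor n/2\rfloor!>2^{n-1}$. In particular, if $G$ is primitive, then it
is a giant.
\end{lemma}

\begin{proof}
Comparing degrees gives $|G|\geq c_n$. Since $c_8>2\cdot4!$, the first
inequality follows from \eqref{growth} and monotonicity. The second holds
because $r!>4^r$ for $r\geq12$. Now apply Theorem~\ref{maroti}.
\end{proof}

\section{Double cosets and invariant forms}\label{cosets}

\begin{lemma}\label{forms}
Let $W$ afford an induced-multiplicity-free character $\rho$ of $H\leq S_n$, and
write the induced module as $V=\bigoplus_{xH}xW$. Let $g\in S_n$ and
$D=H\cap gHg^{-1}$.
\begin{enumerate}
\item If $\rho$ is real-valued and the $D$-modules $W$ and $gW$ have a common
 constituent, then $g^{-1}\in HgH$.
\item If $g^2=1$, $g$ centralises $D$, and all characters of $D$ are
 real-valued, then $\rho\res_D$ is multiplicity-free.
\end{enumerate}
\end{lemma}

\begin{proof}
The irreducible summands of $V$ are pairwise non-isomorphic and defined over
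$\mathbb R$. By Schur's lemma, every $S_n$-invariant bilinear form on $V$ is
therefore symmetric. The group $D$ is the stabiliser of the pair of cosets
$(H,gH)$. Hence any $D$-invariant pairing $W\times gW\to\mathbb C$ extends to an
invariant form $B$ on $V$ that vanishes on $xW\times yW$ whenever $(xH,yH)$ is
outside the orbit of $(H,gH)$.

In (i), the module $W$ is self-dual, so there is a non-zero pairing of this
kind. By symmetry $B$ is non-zero on $gW\times W$. Thus $(gH,H)$ is in the orbit
of $(H,gH)$, which means that $g^{-1}\in HgH$.

In (ii), let $b$ be any $D$-invariant form on $W$. As $g$ centralises $D$, we may
take $B(u,gv)=b(u,v)$ for $u,v\in W$. Then
\[
b(u,v)=B(u,gv)=B(gu,v)=B(v,gu)=b(v,u).
\]
A repeated constituent of $\rho\res_D$ would be self-dual, and pairing its two
copies in one order only would give a non-symmetric $b$.
\end{proof}

The first application recovers \cite[Remark~3.5(a)]{Ste}.

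\begin{corollary}\label{three}
A multiplicity-free subgroup has at most two orbits. Equivalently, no product of
three Schur functions of positive degree is multiplicity-free.
\end{corollary}

\begin{proof}
It suffices to exclude $H=\Sym(P_1)\times\Sym(P_2)\times\Sym(P_3)$. Take
$g=(p_1\,p_2\,p_3)$ with $p_i\in P_i$. The group $D$ preserves each
$P_i\cap gP_j$, so it fixes $p_1,p_2,p_3$ and commutes with $g$. Thus $W\cong gW$
as $D$-modules. However, every element of $HgH$ sends a point of $P_1$ into
$P_2$, and $g^{-1}$ does not. This contradicts Lemma~\ref{forms}(i).
\end{proof}

\subsection{Blocks of size at least three}

\begin{proposition}\label{matrices}
Let $m\geq3$. A character $\rho$ of $H=S_k\times S_m\wr S_h$ is not
induced-multiplicity-free in any of the following cases:
\begin{enumerate}
\item $k\geq1$ and $h\geq3$;
\item $k=0$ and $h\geq6$;
\item $h=2$, and the restriction of $\rho$ to $S_k\times S_m\times S_m$ contains
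 $\chi^\lambda\boxtimes\chi^\mu\boxtimes\chi^\mu$ with $\lambda_1,\mu_1\geq2$;
\item $k=0$, $h\geq3$, $m\geq8$, and the restriction of $\rho$ to the base group
 contains $\chi^\mu\boxtimes\dots\boxtimes\chi^\mu$ with $\mu_1\geq4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_0$ be the set permuted by $S_k$, and let $P_1,\dots,P_h$ be the blocks.
The index $0$ is omitted if $k=0$. Attach to $g\in S_n$ the matrix
$R(g)=(|P_i\cap gP_j|)$. A \emph{relabelling} is a pair of permutations, one of
the rows and one of the columns, both fixing the index $0$. The matrices of the
elements of $HgH$ are relabellings of $R(g)$, while $R(g^{-1})$ is the transpose
of $R(g)$. In the four cases we use, respectively,
\begin{gather*}
R_1=\begin{pmatrix}k-1&1&0&0\\0&m-2&1&1\\1&0&m-1&0\\0&1&0&m-1\end{pmatrix},\\
R_2=\begin{pmatrix}
m-2&1&0&1&0&0\\0&m-2&1&0&1&0\\1&0&m-1&0&0&0\\
1&0&0&m-1&0&0\\0&0&0&0&m-1&1\\0&1&0&0&0&m-1\end{pmatrix},\\
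R_3=\begin{pmatrix}k-2&2&0\\1&m-2&1\\1&0&m-1\end{pmatrix},\qquad
R_4=\begin{pmatrix}m-3&1&2\\0&m-2&2\\3&1&m-4\end{pmatrix}.
\end{gather*}

We claim that each of these is preserved only by the trivial relabelling, and is
not a relabelling of its transpose.
\begin{itemize}
\item In $R_1$, row $0$ singles out column $1$, which has three non-zero
 entries, and column $0$ singles out row $2$, which has two. This excludes the
 transpose. Row $2$ then singles out column $2$, which singles out row $1$.
\item For $R_2$, join row $u_i$ to column $v_j$ when the $(i,j)$ entry is
 non-zero. This graph has four vertices of degree three. They are linked by
 paths of lengths $1$ and $3$ from $u_1$ to $v_1$, of lengths $1$ and $5$ from
 $u_2$ to $v_2$, of length $1$ from $u_1$ to $v_2$, and of length $3$ from $u_2$
 to $v_1$. These paths make up the whole graph. So it has no non-trivial
 automorphism, whether or not rows and columns may be exchanged.
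\item In $R_3$, an off-diagonal entry $2$ occurs in row $0$ but not in column
 $0$. Row $0$ singles out column $1$, which singles out row $1$.
\item In $R_4$, the diagonal entries are distinct and exceed all other entries,
 and the matrix is not symmetric.
\end{itemize}

Extend the chosen matrix by a diagonal block $mI$ to a matrix $(r_{ij})$ indexed
by all the $P_i$. Row $i$ and column $i$ both sum to $|P_i|$. Choose
$Q_i\subseteq P_i$ of size $|P_i|-r_{ii}$. There is a permutation $g$ which fixes
every point outside $Q=\bigcup Q_i$ and sends $r_{ij}$ points of $Q_j$ into $Q_i$
for all $i\neq j$. It has $R(g)=(r_{ij})$.

In the four displayed matrices, every row and column of positive index has at
least two non-zero entries, so it cannot be exchanged with one from $mI$. The
claim now shows that $g^{-1}\notin HgH$, and that $D=H\cap gHg^{-1}$ preserves
each cell $P_i\cap gP_j$ with $i\neq j$. These cells partition $Q$. Hence
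$D=D_0\times D_1$, where $D_0$ fixes $Q$ pointwise and $D_1$ is the product of
the symmetric groups on these cells. Note that $g$ centralises $D_0$.

Let $W$ afford $\rho$. In (i) and (ii) we have $D_1=1$, so $W\cong gW$ as
$D$-modules. In (iii) and (iv) let $U\subseteq W$ be the space fixed by
$J=\prod_i\Sym(Q_i)$. The non-empty $Q_i$ have sizes $2,2,1$ in (iii) and $3,2,4$
in (iv), so $U\neq0$ by the branching rule. The group $D_0$ commutes with $J$,
and both $D_1$ and $g^{-1}D_1g$ lie in $J$. Thus $u\mapsto gu$ is an isomorphism
of $D$-modules from $U$ to $gU$. In every case Lemma~\ref{forms}(i) shows that
$\rho$ is not induced-multiplicity-free.
\end{proof}

\subsection{Blocks of size two}

\begin{proposition}\label{polygons}
Let $\theta$ be an induced-multiplicity-free character of
$H=S_2\wr S_h\leq S_{2h}$, possibly reducible. Then $\theta(1)\leq2h$. If
$h\geq33$, then $\theta\eta\neq\theta$ for $\eta=\tau$ and for $\eta=\tau\sgn$.
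\end{proposition}

\begin{proof}
The bound is clear for $h=2$, as $3\theta(1)\leq a_4$. Otherwise write
$h=r_1+\dots+r_t$ with the $r_i$ odd and distinct. Place the $2h$ points at the
vertices of regular polygons with $2r_1,\dots,2r_t$ sides, so that the blocks are
alternate sides; a $2$-gon has two vertices and two sides. Let $g$ be the
antipodal map on every polygon. As the $r_i$ are odd, $g$ carries the blocks to
the remaining sides.

It follows that $D=H\cap gHg^{-1}$ is a direct product of dihedral groups of
orders $2r_i$, generated by the reflections in axes that bisect sides. These
commute with $g$, so $\theta\res_D$ is multiplicity-free by
Lemma~\ref{forms}(ii). The irreducible degrees of $D$ sum to $\prod_i(r_i+1)$.
Taking the partition $(h)$ or $(h-1,1)$, according to parity, gives
$\theta(1)\leq2h$.

Now let $h\geq33$, and let $\rho$ be an irreducible constituent of $\theta$. We
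first check that $\rho\eta\neq\rho$. The character $\rho$ is labelled by a pair
of partitions $(\alpha,\beta)$ of total size $h$, and has degree
$\binom h{|\alpha|}\chi^\alpha(1)\chi^\beta(1)\leq2h$. So one of the two
partitions, say $\alpha$, has size $N\geq h-1$. The labels of $\rho\tau\sgn$ and
$\rho\tau$ are $(\beta',\alpha')$ and $(\alpha',\beta')$. Thus $\rho\eta=\rho$
would force $\alpha=\alpha'$. But a self-conjugate diagram can be built by adding
diagonal boxes and mirror pairs of boxes, each pair in either order. This would
give $\chi^\alpha(1)\geq2^{(N-\sqrt N)/2}>2N+2\geq2h$.

A generating reflection of a $2r$-gon acts as $r$ transpositions on points and as
$(r-1)/2$ transpositions on blocks. So $\eta$ is trivial on $D$ if all
$r_i\equiv e\pmod4$, where $e=1$ for $\eta=\tau$ and $e=3$ for $\eta=\tau\sgn$.
To arrange this, choose $t\in\{1,2,3,4\}$ with $te\equiv h\pmod4$, and let
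$r_1,\dots,r_{t-1}$ be the first $t-1$ of $e,e+4,e+8$. The remaining part $r_t$
is congruent to $e$, and it is at least $h-21>11$. Now $\rho$ and $\rho\eta$ agree
on $D$, so they cannot both occur in $\theta$.
\end{proof}

\section{Products of a symmetric group and a transitive group}\label{products}

\subsection{Imprimitive factors}

\begin{lemma}\label{pairs}
Let $\rho$ be any character of $S_2\wr S_h$, and let $\lambda$ be non-empty. If
$s_\lambda[\rho]$ is multiplicity-free, then $\rho(1)=1$. Consequently, if
$k\geq1$, $L\leq S_2\wr S_h$ and $S_k\times L$ is multiplicity-free, then
$L=S_2\wr S_h$.
\end{lemma}

\begin{proof}
Put $x_i=[\rho\res_{S_2\wr S_i}]$, a function of degree $2i$. By \eqref{stab} we
have $\partial_1x_i=s_{(1)}x_{i-1}$. Repeated use of Lemma~\ref{restrict}(i)
shows that $s_{(1)}x_{h-1},\dots,s_{(1)}x_0$ are multiplicity-free. The last of
these is $\rho(1)s_{(1)}$. The second statement follows by inducing from $L$.
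\end{proof}

\begin{proposition}\label{wreath}
Let $k,m,h\geq2$ and $(m,h)\neq(2,2)$. Suppose that $\chi^\lambda\boxtimes\rho$
is an irreducible induced-multiplicity-free character of $S_k\times S_m\wr S_h$.
Then $m=2$ or $h=2$, and the character is one of $\xi$, $\xi\sgn$, $\xi\tau$ and
$\xi\tau\sgn$. The last two are possible only if $h\leq4$.
\end{proposition}

\begin{proof}
Let $m\geq3$. Then $h=2$ by Proposition~\ref{matrices}(i). By
Corollary~\ref{three}, $\rho$ is elementary, so it extends some
$\chi^\mu\boxtimes\chi^\mu$. Apply Proposition~\ref{matrices}(iii) to our
character and to its product with $\sgn$. It shows that one of $\lambda,\mu$ is a
column and the other is a row. This gives the four stated characters.

Let $m=2$, so that $h\geq3$. By Lemma~\ref{pairs}, after multiplying by $\sgn$ if
necessary, $[\rho]$ is $E_h$ or $F_h$. Now $\partial_2E_h$ contains $s_{(2h-2)}$
twice, arising from $(2h)$ and $(2h-2,2)$. Likewise $\partial_2F_h$ contains
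$s_{(h,1^{h-2})}$ twice, arising from $(h+1,1^{h-1})$ and $(h,3,1^{h-3})$. Hence
$\lambda=(1^k)$ by Lemma~\ref{restrict}(i). Finally, for $h\geq5$ the function
$s_{(1^k)}F_h$ contains $s_{(h,4,2,1^{h+k-6})}$ twice, arising from
$(h,3,1^{h-3})$ and $(h-1,4,2,1^{h-5})$.
\end{proof}

\subsection{Primitive factors}

\begin{proposition}\label{primitive}
Let $k\geq2$ and $k+l\geq66$, and let $L\leq S_l$ be primitive but not a giant.
If $S_k\times L$ is multiplicity-free, then $L$ is one of the four groups in
Theorem~\ref{main}(viii).
\end{proposition}

\begin{proof}
Let $s_\lambda[\rho]$ be multiplicity-free, with $\rho$ irreducible. Using
$\omega$, we may assume that $\lambda_1\geq\sqrt k$. Then $\lambda_1\geq2$, so
$\partial_2[\rho]$ is multiplicity-free. We have $l\geq5$, and $L$ contains no
transposition, so $\rho\ind^{S_l}$ vanishes on transpositions. The $S_2$-fixed
vectors therefore form a subspace of half the dimension, and this dimension is at
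most $a_{l-2}$. That is,
\begin{equation}\label{bl}
|L|\geq\rho(1)\,b_l,\qquad\text{where }
b_l=\frac{l!}{2a_{l-2}}=\binom l2c_{l-2}.
\end{equation}
By \eqref{growth},
\[
\frac{b_{l+2}}{b_l}\geq\frac{(l+1)(l+2)}{2(l-1)}>\frac{l+4}2.
\]
The last column of Table~\ref{table} comes from the listed values of $a_n$ when
$l\leq12$, and from $b_{l+2}>7b_l$ after that. We also get $b_l>2^{l-1}$ for all
$l\geq6$. For $l=5$ we have $|L|>16$, because $b_5=15$ and $S_5$ has no subgroup
of order $15$ or $16$. So $L$ appears in the table. By \eqref{bl}, only five
unwanted groups remain.

Four of them are the simple groups $\gp{PSL}25$, $\gp{PSL}32$, $M_{11}$ and
$M_{12}$, of degrees $6$, $7$, $11$ and $12$. Here \eqref{bl} gives $\rho(1)=1$,
or $\rho(1)\leq3$ for $M_{12}$, whose least non-trivial degree is $11$. So $\rho$
is trivial. Then $\langle\partial_j[\rho],s_{(l-j)}\rangle$ is the number of
orbits of $L$ on $j$-sets. As $\lambda_1\geq\sqrt{54}>6$,
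Lemma~\ref{restrict}(i) makes $L$ transitive on $j$-sets for all $j\leq6$. But
$\binom73$, $\binom{11}5$ and $\binom{12}6$ do not divide the orders of
$\gp{PSL}32$, $M_{11}$ and $M_{12}$, respectively. In $\gp{PSL}25$, the maps
$z\mapsto1-z$ and $z\mapsto1/z$ generate a group of order $6$ preserving
$\{0,1,\infty\}$, so this triple has at most $10<\binom63$ images.

The fifth group is $\gp{PGL}27$. It is transitive on $2$-sets, and the stabiliser
$K$ of $\{0,\infty\}$ acts faithfully on $\mathbb F_7^\times$ as the symmetry
group of a hexagon. By Mackey's formula $\partial_2[\rho]=[\rho\res_K]$, so $K$
is multiplicity-free in $S_6$. Now $K$ has order $12$ and is generated by
fixed-point-free involutions. An outer automorphism of $S_6$ carries it to a
group of order $12$ generated by transpositions, that is, to
$S_3\times S_2\times S_1$. Automorphisms preserve multiplicity-freeness, so this
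contradicts Corollary~\ref{three}.
\end{proof}

\section{Subgroups of small index}\label{small}

In this section all groups have degree $n\geq66$.

\subsection{Subgroups of $S_k\times S_m\wr S_2$}

Put $X_\varepsilon=[\xi\tau^\varepsilon]=s_{(1^k)}Y_\varepsilon$. This is
multiplicity-free by Lemma~\ref{restrict}(iii), and hence so is the group
$S_k\times S_m\wr S_2$.

\begin{proposition}\label{hooks}
Let $k\geq1$ and $m\geq2$. Each of $(S_k\times S_m\wr S_2)^+$ and $T_{k,m,2}$ is
multiplicity-free if and only if $k-2m\notin\{-3,-2,-1,0\}$.
\end{proposition}

\begin{proof}
Let $s_\lambda$ be a common constituent of $X_\varepsilon$ and $\omega X_\delta$.
Then $\lambda_3,\lambda_3'\leq1$ and $\lambda_1,\lambda_1'\geq2$. So
$\lambda_2=\lambda_2'=b\in\{1,2\}$, and
\[
k-2m=(\lambda_1-2m)+(\lambda_1'-2m)+b-2.
\]
A partition of $n$ of this shape occurs in $X_1$ exactly when
$\lambda_1-2m\in\{-1,0\}$. It occurs in $X_0$ exactly when $b=1$ and
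$\lambda_1-2m\in\{0,1\}$, or $b=2$ and $\lambda_1-2m\in\{-2,-1\}$. The same
conditions on $\lambda_1'$ govern $\omega X_1$ and $\omega X_0$. Adding, we find
that $X_\varepsilon+\omega X_\delta$ has a repeated constituent if and only if
\[
\begin{cases}
-4\leq k-2m\leq1&\text{for }\varepsilon=\delta=0,\\
-3\leq k-2m\leq0&\text{otherwise.}
\end{cases}
\]
By \eqref{two}, the restrictions of $\xi\tau$ to our two groups give
$X_1+\omega X_1$ and $X_1+\omega X_0$. This proves sufficiency.

If $-3\leq k-2m\leq0$, then $k\geq2$ and $m\geq3$. Were either group
multiplicity-free, Lemma~\ref{theta} and Proposition~\ref{wreath} would make
some $X_\varepsilon+\omega X_\delta$ multiplicity-free, which is false.
\end{proof}

\subsection{Subgroups of $S_k\times S_2\wr S_h$}

As in \cite{IRS}, Pieri's rule shows that $[\xi]=s_{(1^k)}E_h$ is the sum of the
$s_\lambda$ with $\lambda\vdash n$ having exactly $k$ odd rows. In particular
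$S_k\times S_2\wr S_h$ is multiplicity-free.

\begin{proposition}\label{odd}
Let $k\geq1$ and $h\geq3$. Then $(S_k\times S_2\wr S_h)^+$ is multiplicity-free
if and only if $k\geq2h+2$.
\end{proposition}

\begin{proof}
For $k=1$ use Lemma~\ref{pairs}. For $k\geq2h+2$ the function
$[\xi]+\omega[\xi]$ is multiplicity-free by Lemma~\ref{restrict}(iii), and we use
\eqref{two}.

Let $2\leq k\leq2h+1$, so that $h\geq5$. By Lemma~\ref{theta} and
Proposition~\ref{wreath}, it suffices to find a partition of $n=k+2h$ with
exactly $k$ odd rows and $k$ odd columns. For odd $k$, the partitions
$(k,1^{k-1})$ and $(k+1,1^k)$ have this property, and their sizes are $2k-1$ and
$2k+1$. For even $k$, take $(k,1^k)$ and $(k+1,2,1^{k-1})$, of sizes $2k$ and
$2k+2$. Inserting two columns of length two keeps the property and adds $4$ to
the size. Since $n\geq2k-1$ and $n\equiv k\pmod2$, we reach size $n$.
\end{proof}

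\subsection{The group $S_1\times A_m\wr S_2$}

Recall from \cite[\S2.5]{JK} that the functions $[\kappa]$, for $\kappa$ an
irreducible character of $A_m$, are the $s_\mu$ with $\mu=\mu'$ and the
$s_\mu+s_{\mu'}$ with $\mu\neq\mu'$.

\begin{proposition}\label{square}
The group $S_1\times A_m\wr S_2$ is multiplicity-free if and only if $m$ is a
square.
\end{proposition}

\begin{proof}
Corollary~\ref{three} excludes characters induced from $A_m\times A_m$. Every
other irreducible character $\rho$ of $A_m\wr S_2$ extends some
$\kappa\boxtimes\kappa$, and every $\kappa\boxtimes\kappa$ extends. Put
$f=[\kappa]$. By \eqref{stab} we have $\partial_1[\rho]=f\,\partial_1f$. By
Lemma~\ref{restrict}(ii), we must decide when this is multiplicity-free.

Suppose that it is. If $f=s_\mu+s_{\mu'}$, then $f\,\partial_1f$ contains
$\partial_1(s_\mu s_{\mu'})$. Then $s_{(1)}s_\mu s_{\mu'}$ is multiplicity-free,
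contrary to Corollary~\ref{three}. Hence $f=s_\mu$ with $\mu=\mu'$. By
Lemma~\ref{restrict}(i), $\partial_1^2s_\mu$ is multiplicity-free. Two removable
boxes could be removed in either order, so $\mu$ has only one. Thus $\mu$ is a
square.

Conversely, let $\mu=(a^a)$. By \cite[Lemma~3.3]{Sta}, $s_\mu^2$ is the sum, each
term taken once, of the $s_\lambda$ such that $\lambda$ has at most $2a$ parts
and $\lambda_i+\lambda_{2a+1-i}=2a$ for $1\leq i\leq a$. Removing a box breaks
exactly one of these equations, and there are at most two ways to repair it. So
all coefficients of $\partial_1(s_\mu^2)=2s_\mu\,\partial_1s_\mu$ are at most
$2$, as required.
\end{proof}

\subsection{The other families}

\begin{proposition}\label{rest}
The groups in parts (i), (ii) and (v)--(ix) of Theorem~\ref{main} are
multiplicity-free.
\end{proposition}

\begin{proof}
\emph{Transitive groups.} For $A_n$ use $s_{(n)}+s_{(1^n)}$. The trivial
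characters of $(S_m\wr S_2)^+$, $T_{m,2}$ and $A_m\wr S_2$ give
$Y_0+\omega Y_0$, $Y_0+\omega Y_1$ and
\[
s_{(2)}\circ(s_{(m)}+s_{(1^m)})
=Y_0+s_{(m+1,1^{m-1})}+s_{(m,1^m)}+\omega Y_\varepsilon,
\]
where $\varepsilon\equiv m\pmod2$. These are multiplicity-free, which settles
(v). For (vi), use $F_h+\omega F_h$: we have $\lambda_1-\lambda_1'=1$ for the
constituents of the first summand and $-1$ for those of the second. The three
groups in (vii) contain the three groups in (iii) with $k=m$, so
Proposition~\ref{hooks} applies.

\emph{Family} (ii). We may assume that $k\geq l$. If $l\neq2$, choose a
self-conjugate $\mu\vdash l$. The constituents of $s_{(k)}s_\mu$ have first part
at least $k$, and those of $s_{(1^k)}s_\mu$ have first part at most
$(l+3)/2<k$. So $(s_{(k)}+s_{(1^k)})s_\mu$ is multiplicity-free, and hence so are
$A_k\times A_l$ and its overgroups.

\emph{Groups with a short orbit.} It remains to treat (viii), (ix), and (ii) with
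$l=2$. Each of these groups contains $\ker(\sgn\boxtimes\eta)\leq S_k\times L$,
where $L$ has degree $l\leq9$ and $\eta^2=1$. By \eqref{two} and
Lemma~\ref{restrict}(iii), it suffices to find a character $\rho$ of $L$ such
that $[\rho]$ and $\omega[\rho\eta]$ are separated. For $N_k$ and $T_{k,2,h}$ take
$\rho=1$. The two functions are then $E_2$ and $\omega F_2$, respectively $E_h$
and $F_h$.

In the other cases $\eta$ is $1$ or $\sgn$, so it is enough that $[\rho]$ and
$\omega[\rho]$ are separated. This holds for each of the following choices.
\[
\begin{array}{lll}
L&\rho&[\rho]\\ \hline
S_2&1&s_{(2)}\\
S_2\wr S_2&\tau&s_{(3,1)}\\
\gp{AGL}15&1&s_{(5)}+s_{(2,2,1)}\\
\gp{PGL}25&1&s_{(6)}+s_{(2^3)}\\
\gp{P\Gamma L}28&1&s_{(9)}+s_{(5,1^4)}+s_{(4,4,1)}+s_{(3,2^3)}+s_{(1^9)}\\
\gp{ASL}32&\psi&s_{(4,2,1,1)}
\end{array}
\]
The third, fourth and fifth lines are derived by hand in \cite[\S2.3]{Wil}.

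In the last line, $\psi$ is inflated from an irreducible character of
$\gp{SL}32$ of degree $3$. It takes a non-real value at an element $z$ of order
$7$. The group $L$ has index $15$ in $A_8$ and contains the normaliser in $A_8$,
of order $21$, of the Sylow subgroup $\langle z\rangle$. So $z$ fixes just one
coset of $L$. Thus $\psi\ind^{A_8}$ has degree $45$ and is non-real at $z$. By
\cite[\S2.5]{JK}, the only irreducible characters of $A_8$ that are non-real at a
$7$-cycle are the two halves of $\chi^{(4,2,1,1)}$, and these have degree $45$.
Hence $\psi\ind^{A_8}$ is one of them, and $[\psi]=s_{(4,2,1,1)}$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \S\ref{small}, every listed group is multiplicity-free. Conversely, let
$\sigma$ be an induced-multiplicity-free character of $G\leq S_n$. Whenever an
overgroup $H$ has been chosen, we write $\theta=\sigma\ind^H$ and use
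Lemma~\ref{theta} without comment. By Corollary~\ref{three}, $G$ has at most two
orbits.

\medskip\noindent
\textbf{Case 1: two orbits, of sizes $k,l\geq2$.}
Let $K$ and $L$ be the groups induced on the orbits.

Suppose first that one of them, say $L$, is imprimitive of degree greater than
$4$. Then $G\leq H=S_k\times S_m\wr S_h$, with $H$ as in
Proposition~\ref{wreath}. So $m=2$ or $h=2$, and all constituents of $\theta$ are
linear. Hence $G$ contains the derived subgroup of $H$, and is the common kernel
of the linear characters that are trivial on it. These characters fix $\theta$.
They therefore form a subgroup of $\{1,\sgn,\tau,\tau\sgn\}$, and of
$\{1,\sgn\}$ if $h\geq5$.

This subgroup does not contain $\tau$. Otherwise $\xi+\xi\tau$ would be
induced-multiplicity-free, contrary to Corollary~\ref{three} if $h=2$ and to
Lemma~\ref{pairs} if $m=2$. So $G$ is $H$, $H^+$, or $T_{k,m,h}$ with $h\leq4$. By
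Propositions~\ref{hooks} and~\ref{odd}, it is listed in (iii), (iv) or (ix).

Otherwise, assume that $k\geq l$. Then $k\geq33$, and $K$ is primitive and
multiplicity-free in $S_k$. It is a giant by Lemma~\ref{order}. The same lemma
gives $|G|>l!$, so $G\cap S_k$ is a non-trivial normal subgroup of $K$ and
contains $A_k$. Consequently $G$ is $S_k\times L$ or $\ker(\sgn\boxtimes\eta)$
for a homomorphism $\eta\colon L\to\{\pm1\}$.

If $L$ is primitive, then by Proposition~\ref{primitive} it is a giant or one of
the four groups in (viii). For all these groups $\eta$ must be $1$ or $\sgn$, so
$G$ is in (ii) or (viii). If $L$ is imprimitive of degree $4$, then
$L=S_2\wr S_2$ by Lemma~\ref{pairs}. The four choices of $\eta$ give
$A_k\times L$, $N_k$, $(S_k\times L)^+$ and $T_{k,2,2}$, so $G$ is in (iii) or
(ix).

\medskip\noindent
\textbf{Case 2: $G$ is transitive.}
If $G$ is primitive, it is in (i) by Lemma~\ref{order}. Otherwise choose a system
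of minimal non-trivial blocks, so that $G\leq H=S_m\wr S_h$ with $m,h\geq2$.

\smallskip
(a) \emph{Let $h=2$.} The subgroup $G_0=G\cap(S_m\times S_m)$ has index two in
$G$, and induces isomorphic primitive groups on the two blocks. These are giants,
since otherwise Theorem~\ref{maroti} gives $|G|\leq2\cdot4^{m-1}=2^{n-1}$,
contrary to Lemma~\ref{order}. That lemma also gives $|G_0|>m!$. As in Case~1, it
follows that $A_m\times A_m\leq G$. The image of $G$ in
$H/(A_m\times A_m)\cong S_2\wr S_2$ is not contained in the base group. It is
therefore the whole group, one of two subgroups of order four, or a conjugate of
the top group. These give the four groups in (v).

\smallskip
(b) \emph{Let $m=2$.} Then $h\geq33$, and $|H:G|\leq2h$ by
Proposition~\ref{polygons}. An imprimitive subgroup of $S_h$ has index at least
$\binom{h-1}2$, as one sees by counting block systems. A primitive non-giant has
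index at least $h!/2^{h-1}$. Both numbers exceed $2h$, so $G$ induces a giant on
the blocks.

The intersection of $G$ with the base group $\mathbb F_2^h$ is $A_h$-invariant
and has index at most $2h$, so it contains a non-constant vector. Adding to this
vector its image under a suitable $3$-cycle gives a vector of weight two. Hence
$G$ contains the group $B$ of all vectors of even weight. In
$H/B\cong S_2\times S_h$ the derived subgroup of $G/B$ is $A_h$. Thus
$G\geq\ker\tau\cap\ker\sgn$. By Proposition~\ref{polygons}, neither $\tau$ nor
$\tau\sgn$ is trivial on $G$. So $G$ is $H$ or $H^+$, as in (vi).

\smallskip
(c) \emph{Let $m,h\geq3$.} Proposition~\ref{matrices}(ii) gives $h\leq5$, so
$m\geq14$. Let $\rho$ be an irreducible constituent of $\theta$. Every partition
of $m$ has a row or a column of length at least $4$. So
Proposition~\ref{matrices}(iv), applied to $\rho$ and $\rho\sgn$, shows that
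$\rho$ is not elementary. Write $\rho=(\rho_1\boxtimes\rho_2)\ind^H$, where
$\rho_i$ is an irreducible character of $S_m\wr S_{h_i}$ and
$1\leq h_1\leq h_2$.

For every constituent $s_\lambda$ of $[\rho_1]$, Proposition~\ref{wreath} applies
to $\chi^\lambda\boxtimes\rho_2$. Hence $h_2=2$ and every such $\chi^\lambda$ is
linear. This forces $A_{mh_1}\leq S_m\wr S_{h_1}$, so $h_1=1$ and $h=3$. Moreover
$\rho$ is one of $\zeta$, $\zeta\tau$, $\zeta\sgn$ and $\zeta\tau\sgn$, where
$\zeta$ is induced from the character $\xi$ of $S_m\times S_m\wr S_2$. These
characters have degree $3$ and are trivial on $A_m^3$, so $A_m^3\leq G$.

The functions $[\zeta]=X_0$ and $[\zeta\tau]=X_1$ are different, and their sum
$s_{(1^m)}s_{(m)}^2$ is not multiplicity-free. So $\rho\tau$ never occurs in
$\theta$ together with $\rho$. It follows that $G\not\leq\ker\tau$ and that
$\theta(1)\in\{3,6\}$, whence $|H:G|$ divides $6$. But $|H:A_m^3|=48$, and $3$
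divides $|G:A_m^3|$ by transitivity on the blocks. So $|H:G|\leq2$, and $G$ is in
(vii).

\medskip\noindent
\textbf{Case 3: $G$ has a fixed point.}
Then $G$ is a transitive multiplicity-free subgroup of $S_{n-1}$. If it is
primitive there, then it is a giant by Lemma~\ref{order}, and appears in (ii).
Otherwise take $h$ minimal non-trivial blocks of size $m$.
Proposition~\ref{matrices}(i) gives $m=2$ or $h=2$. If $m=2$, then
$G=S_1\times S_2\wr S_h$ by Lemma~\ref{pairs}, as in (iv). If $h=2$, then $n-1$
is even and so is at least $66$. By Case~2(a), $G$ acts on its long orbit as one
of the groups in (v). Three of these give (iii) with $k=1$, and the fourth gives
(x) by Proposition~\ref{square}.
\end{proof}

\end{document}
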